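# Sharp rates in the parabolic approximation of the Westervelt and Kuznetsov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast solutions of the Westervelt and Kuznetsov equations on a bounded domain approach their inviscid limits as the sound diffusivity $b$ tends to zero. No smallness of the data is assumed. For data compatible with the Dirichlet condition, the viscous solutions exist and converge in the energy norm at the exact rate $b$ on every compact subinterval of the inviscid lifespan. For arbitrary smooth non-degenerate data that vanish on the boundary, we prove a dichotomy on a time interval independent of $b$. The rate is exactly $b$ if the initial acceleration vanishes on the boundary, and exactly $b^{3/4}$ otherwise. For the Kuznetsov equation, the second case includes arbitrarily small data for which a linear rate had previously been asserted.

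## 1. Introduction

We study the limit $b\to0^+$ in the quasilinear wave equations
$$p_{tt}-c^2\Delta p-b\Delta p_t=\tfrac k2(p^2)_{tt} \tag{1.1}$$
and
$$\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=\tfrac12\big(\kappa\psi_t^2+\sigma|\nabla\psi|^2\big)_t. \tag{1.2}$$
The parameter $b$ is small in most acoustic media, and it also serves as an artificial viscosity in computations. One therefore wants to know for which data, for how long, and how accurately the damped and undamped models agree. Kaltenbacher and Nikolić [8] studied this question for small data and short times. We remove both restrictions for compatible data, and we find the exact rate when compatibility fails.

Section 2 describes the problem, earlier work, and our results. Section 3 contains a linear estimate that is uniform in $b$. Sections 4 and 5 apply it to the two equations with compatible data. Section 6 constructs the inviscid Kuznetsov solution without compatibility conditions and analyzes the linearization about it. The dichotomy is proved in Section 7.

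## 2. Modeling and problem setting

Equation (1.1) is the Westervelt equation for the acoustic pressure, and (1.2) is the Kuznetsov equation for the velocity potential. Here $c>0$ is the sound speed and $k,\kappa,\sigma\in\mathbb R$. Both equations are posed in $Q=(0,T)\times\Omega$, where $\Omega\subset\mathbb R^n$, $n\le3$, is a bounded domain of class at least $C^2$. We impose homogeneous Dirichlet conditions and initial data $(p_0,p_1)$ or $(\psi_0,\psi_1)$ that do not depend on $b$.

A solution is *non-degenerate* if $1-kp$, respectively $1-\kappa\psi_t$, lies between two positive constants. We write (1.2) as
$$\mathcal K_b(\psi):=\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t-B(\psi,\psi)=0,\qquad B(v,w)=\kappa v_tw_{tt}+\sigma\nabla v\cdot\nabla w_t.$$
For $b=0$, the boundary value of the initial acceleration $\psi_{tt}(0)$ is
$$g=\big(c^2\Delta\psi_0+\sigma\nabla\psi_0\cdot\nabla\psi_1\big)\big|_{\partial\Omega}. \tag{2.1}$$

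### 2.1. Related literature

The closest work is [8], whose arXiv numbering we use. Its Theorem 5.1 gives the rate $O(b)$ in the energy norm for (1.1), with data in $H^3\times H^2$ such that $p_0,p_1,\Delta p_0$ vanish on $\partial\Omega$. Its Theorem 7.1 asserts the same rate for (1.2), with data in $H^4\times H^3$ such that $\psi_0,\psi_1,\Delta\psi_0,\Delta\psi_1$ vanish on $\partial\Omega$. Both statements are local in time and assume smallness of the data. Versions with nonlocal dissipation appear in [6, 7], again for small data. Tani [14] treats a related small-data problem in $\mathbb R^3$.

Several ideas used below come from elsewhere. Constantin [3] showed that Navier–Stokes solutions of small viscosity stay regular as long as the Euler solution does. The exponent $3/4$ is known for vortex patches [1, 11], and conormal estimates for viscous limits were developed in, for example, [5]. Weak discontinuities of quasilinear hyperbolic systems were studied by Métivier [12], and in one-dimensional acoustics in [4]. We construct them by adapting Rendall's reduction of characteristic problems [13].

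### 2.2. Main contributions

Let $\|\cdot\|_{\mathrm E}$ denote the energy norm. For nonzero data of any size we prove the following.

1. On every interval $[0,T]$ on which the inviscid solution is non-degenerate and has the Sobolev regularity used in [8], the viscous solution exists for small $b$, and
$$\|p^{(b)}-p\|_{\mathrm E}\asymp b,\qquad \|\psi^{(b)}-\psi\|_{\mathrm E}\asymp b.$$
For (1.2), the linear rate also holds for all second derivatives. See Theorems 4.1 and 5.1.

2. For all smooth non-degenerate data vanishing on $\partial\Omega$, there is $T>0$, independent of $b$, such that both solutions of (1.2) exist on $[0,T]$ and
$$\|\psi^{(b)}-\psi\|_{\mathrm E}\asymp\begin{cases}b&\text{if }g\equiv0,\\ b^{3/4}&\text{if }g\not\equiv0.\end{cases}$$
The same dichotomy holds for (1.1), with $\Delta p_0|_{\partial\Omega}$ in place of $g$. See Theorem 7.1 and Corollary 7.1.

The second result shows that [8, Theorems 6.1 and 7.1] do not hold as stated when $\sigma\neq0$; see Remark 2.

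### 2.3. Notation and useful inequalities

We take $0<b\le1$. Constants in $\lesssim$ and $\asymp$ do not depend on $b$. The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We write $L^r_t(L^q)=L^r(0,t;L^q(\Omega))$, and omit $t$ from all norms when $t=T$. Further, $\partial v=(v_t,\nabla v)$, the symbol $\partial^2v$ collects all second space-time derivatives, and
$$\|v\|_{\mathrm E}=\|\partial v\|_{L^\infty(L^2)},\qquad H^2_\diamond=H^2\cap H^1_0,\qquad X=H^2(0,T;L^2)\cap H^1(0,T;H^2_\diamond).$$
The subspace $X_0\subset X$ consists of the functions with zero initial data. For $v\in H^2_\diamond$ and $z\in H^1$ we have
$$\begin{gathered}\|v\|_{H^2}\lesssim\|\Delta v\|,\qquad \|v\|_{L^\infty}^2\lesssim\|\nabla v\|\|\Delta v\|,\\ \|z\|_{L^6}\lesssim\|z\|_{H^1},\qquad\|z\|_{L^3}^2\lesssim\|z\|\|z\|_{H^1}.\end{gathered} \tag{2.2}$$

We use the classical local existence theory for hyperbolic mixed problems in the following form; see Kato [9] and Koch [10].

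**Theorem 2.1.** *Let $\Omega$ and $f$ be smooth, let $m\ge4$ be an integer, and let $(\psi_0,\psi_1)\in H^m\times H^{m-1}$ satisfy $\max\kappa\psi_1<1$. Suppose that the derivatives $\partial_t^j\psi(0)$, $0\le j<m$, computed formally from $\mathcal K_0(\psi)=f$, belong to $H^1_0$. Then, for some $T>0$, the Dirichlet problem for this equation has a unique non-degenerate solution in $\bigcap_{j\le m}C^j([0,T];H^{m-j})$. If the assumptions hold for all $m$, the solution is smooth.*

This also covers the inviscid Westervelt equation. Take $p=\psi_t$, where
$$\kappa=k,\quad\sigma=0,\quad\psi_1=p_0,\quad c^2\Delta\psi_0=(1-kp_0)p_1,\quad\psi_0\in H^1_0. \tag{2.3}$$
The assumptions with $m=4$ hold whenever $p_0\in H^3\cap H^1_0$, $\Delta p_0\in H^1_0$, $p_1\in H^2_\diamond$, and $\max kp_0<1$.

## 3. Energy analysis of the corresponding linear problem

Let $\alpha\in W^{1,\infty}(Q)$ with $\inf\alpha>0$, let $\beta\in W^{1,\infty}(Q)^n$, and set
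$$Pv=\alpha v_{tt}-\beta\cdot\nabla v_t-c^2\Delta v,\qquad L_bv=Pv-b\Delta v_t.$$
We use the dual pair of norms
$$\|z\|_{V(t)}=\|z\|_{L^\infty_t(L^2)}+\sqrt b\,\|\nabla z\|_{L^2_t(L^2)},\qquad \|f\|_{F(t)}=\sup_z\Big|\int_0^t(f,z)\,ds\Big|,$$
where the supremum is over $z\in L^2(0,t;H^1_0)$ with $\|z\|_{V(t)}\le1$. For either of the weights $\rho\equiv b$ and $\rho(s)=\min\{s,b\}$, put
$$\begin{aligned}\|v\|_{X_\rho(t)}={}&\|\partial v\|_{V(t)}+b\|\Delta v\|_{L^\infty_t(L^2)}+\|\sqrt\rho\,v_{tt}\|_{L^2_t(L^2)}\\&+\|\sqrt{b\rho}\,\nabla v_t\|_{L^\infty_t(L^2)}+b\|\sqrt\rho\,\Delta v_t\|_{L^2_t(L^2)},\\ \|f\|_{G_\rho(t)}={}&\|f\|_{F(t)}+\|f\|_{L^1_{\min\{t,b\}}(L^2)}+\|\sqrt\rho f\|_{L^2_t(L^2)}.\end{aligned}$$
For $\rho\equiv b$ these are norms on $X$ and $G:=L^2(Q)$, and we drop the index $\rho$. The second weight allows for an initial layer. Its spaces are denoted by $\tilde X$ and $\tilde G$, and elements of $\tilde X$ are required to lie in $C([0,T];H^2_\diamond)\cap C^1([0,T];L^2)$.

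Note that $|f|\le h$ implies $\|f\|_{G_\rho(t)}\le\|h\|_{G_\rho(t)}$. Moreover,
$$\begin{gathered}\|f\|_{F(t)}\le\|f\|_{L^1_t(L^2)},\qquad \sqrt b\,\|\partial^2v\|_{L^2_t(L^2)}\lesssim\|v\|_{X(t)},\\ \|f\|_{G_\rho(t)}\le\|f\|_{F(t)}+2\sqrt b\,\|f\|_{L^2_t(L^2)}\lesssim\sqrt{t+b}\,\|f\|_{L^2_t(L^2)}.\end{gathered}\tag{3.1}$$

**Proposition 3.1.** *Let $K$ be a linear operator with $\|Kv(t)\|\le M\|v\|_{X_\rho(t)}$ for a.e. $t$. Let $f\in G_\rho$ and $v_1\in H^1_0$; if $\rho(0)=0$, then $v_1\in L^2$ suffices. The problem*
$$L_bv+Kv=f,\qquad v(0)=0,\quad v_t(0)=v_1$$
*has a unique solution in $X_\rho$, and for $t\le T$,*
$$\|v\|_{X_\rho(t)}\le C\big(\|v_1\|+\sqrt{b\rho(0)}\,\|\nabla v_1\|+\|f\|_{G_\rho(t)}\big). \tag{3.2}$$
*The constant depends only on $\Omega$, $c$, $M$, $\inf\alpha$, the $W^{1,\infty}$ norms of $\alpha$ and $\beta$, and an upper bound for $T$.*

*Proof.* **A priori estimates.** First let $K=0$. Testing with $v_t$, $-b\Delta v$, and $\rho v_{tt}$ gives, respectively,
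$$\frac12\frac d{dt}\big(\|\sqrt\alpha v_t\|^2+c^2\|\nabla v\|^2\big)+b\|\nabla v_t\|^2=\frac12\big((\alpha_t-\operatorname{div}\beta)v_t,v_t\big)+(f,v_t),$$
$$\begin{aligned}\frac{b^2}2\frac d{dt}\|\Delta v\|^2+bc^2\|\Delta v\|^2={}&b\frac d{dt}(\alpha v_t,\Delta v)+b(\nabla(\alpha v_t),\nabla v_t)\\&-b(\alpha_tv_t+\beta\cdot\nabla v_t+f,\Delta v),\end{aligned}$$
$$\rho\|\sqrt\alpha v_{tt}\|^2+\frac b2\frac d{dt}\big(\rho\|\nabla v_t\|^2\big)=\frac b2\rho'\|\nabla v_t\|^2+\rho(f+\beta\cdot\nabla v_t+c^2\Delta v,v_{tt}).$$
For $v\in\tilde X$, we integrate from $\varepsilon$ and let $\varepsilon\to0$ along a sequence with $\varepsilon\|\nabla v_t(\varepsilon)\|^2\to0$.

In the first identity, the integral of $(f,v_t)$ is at most $\|f\|_{F(t)}\|v_t\|_{V(t)}$. Gronwall's inequality therefore bounds $\|v_t\|_{V(t)}+\|\nabla v\|_{L^\infty_t(L^2)}$ by the right side of (3.2).

In the second identity, we split the integral of $b(f,\Delta v)$ at time $b$. It is at most
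$$\|f\|_{G_\rho(t)}\big(b\|\Delta v\|_{L^\infty_t(L^2)}+\sqrt b\,\|\Delta v\|_{L^2_t(L^2)}\big).$$
Young's inequality and the first bound then control both terms in the parentheses.

Since $\rho\le b$ and $0\le\rho'\le1$, the third identity controls $\sqrt\rho\,v_{tt}$ and $\sqrt{b\rho}\,\nabla v_t$. The equation itself controls $b\sqrt\rho\,\Delta v_t$. This proves (3.2) for $K=0$.

In general, (3.1) gives $\|Kv\|^2_{G_\rho(t)}\lesssim M^2\int_0^t\|v\|_{X_\rho(s)}^2ds$, and we apply Gronwall's inequality once more.

**Existence.** Let $\rho\equiv b$, and consider $v\mapsto(L_bv+Kv,v_t(0))$ from $\{v\in X:v(0)=0\}$ to $L^2(Q)\times H^1_0$. For $(\alpha,\beta,K)=(1,0,0)$, its range is closed by (3.2) and contains all finite expansions in Dirichlet eigenfunctions. Hence it is onto. The method of continuity extends this to general $(\alpha,\beta,K)$.

For the second weight, approximate $f$ by $f1_{\{t>\varepsilon\}}$ and $v_1$ by elements of $H^1_0$, and pass to the limit by (3.2). ∎

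**Lemma 3.1.** *If $v,w\in X_\rho$ and $v(0)=0$, then $\|v\|_{L^\infty(Q)}\lesssim b^{-1/2}\|v\|_{X_\rho}$ and*
$$\|vw_{tt}\|_{G_\rho}+\big\||\partial v||\partial w|\big\|_{G_\rho}\lesssim b^{-3/4}\|v\|_{X_\rho}\|w\|_{X_\rho}.$$

*Proof.* Let both norms equal one. By (2.2), we have $\|v\|_{L^2(L^\infty)}\lesssim b^{-1/4}$ and
$$\|v(s)\|_{L^\infty}^2\lesssim b^{-1}\|\nabla v(s)\|\le b^{-1}\min\{1,(s/b)^{1/2}\}.$$
This gives the first claim, and hence $\|\sqrt\rho\,vw_{tt}\|_{L^2(L^2)}\lesssim b^{-1/2}$. Splitting the time integral at $b$, we also get
$$\|vw_{tt}\|_{L^1(L^2)}\le\|\rho^{-1/2}v\|_{L^2(L^\infty)}\lesssim b^{-3/4}.$$
For the other product, combine $\|\partial w\|_{L^2(L^3)}\lesssim b^{-1/4}$ with
$$\|\partial v\|_{L^2(L^6)}+\|\sqrt\rho\,\partial v\|_{L^\infty(L^6)}\lesssim b^{-1/2}.\qquad∎$$

**Lemma 3.2.** *For $b>0$ and given data, each of (1.1) and (1.2) has at most one non-degenerate solution in $X$.*

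*Proof.* The difference $w=\psi^1-\psi^2$ of two solutions of (1.2) satisfies
$$\bar\alpha w_t-b\Delta w=c^2\int_0^t\Delta w\,ds+\bar\beta\cdot\nabla w,$$
where $\bar\alpha=1-\frac\kappa2(\psi^1_t+\psi^2_t)$ and $\bar\beta=\frac\sigma2\nabla(\psi^1+\psi^2)\in L^\infty(L^6)$. For (1.1), the function $w=\int_0^t(p^1-p^2)\,ds$ satisfies the same equation with $\bar\alpha=1-\frac k2(p^1+p^2)$ and $\bar\beta=0$.

Test with $-\Delta w/\bar\alpha$ and use $\|\bar\beta\cdot\nabla w\|^2\le C\|\nabla w\|\|\Delta w\|$. Gronwall's inequality for $\|\nabla w(t)\|^2+\int_0^t\|\Delta w\|^2ds$ gives $w=0$. ∎

## 4. The inviscid limit of the Westervelt equation

We solve directly for the error. It is of order $b$, while the nonlinearity costs only $b^{-3/4}$ by Lemma 3.1. Smallness of $b$ can therefore replace smallness of the data and of $T$.

**Theorem 4.1.** *Let $T>0$, and let $p\in L^\infty(0,T;H^3)\cap W^{1,\infty}(0,T;H^2_\diamond)$ be any non-degenerate solution of (1.1) with $b=0$. For all sufficiently small $b>0$, equation (1.1) has a unique non-degenerate solution $p^{(b)}\in X$ on $[0,T]$ with the same data, and*
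$$\|p^{(b)}-p\|_{\mathrm E}\lesssim b.$$
*If $p\not\equiv0$, then also $\|p^{(b)}-p\|_{\mathrm E}\gtrsim b$.*

*Proof.* The function $p$ is Lipschitz, and the equation gives $p_{tt}\in L^\infty(H^1)$. Proposition 3.1 thus applies with
$$\alpha=1-kp,\qquad\beta=0,\qquad Kd=-2kp_td_t-kp_{tt}d.$$
The function $p+d$ solves (1.1) if and only if
$$L_bd+Kd=b\Delta p_t+k(dd_{tt}+d_t^2). \tag{4.1}$$
Inverting $L_b+K$ turns (4.1) into a fixed-point equation $d=\mathcal Td$ in $X_0$. By Proposition 3.1 and Lemma 3.1,
$$\|\mathcal T0\|_X\le Cb,\qquad\|\mathcal Td-\mathcal Td'\|_X\le Cb^{-3/4}\big(\|d\|_X+\|d'\|_X\big)\|d-d'\|_X.$$
On the ball of radius $2Cb$, the Lipschitz constant of $\mathcal T$ is $O(b^{1/4})$. For small $b$, the contraction principle gives a solution with $\|d\|_X\le2Cb$. Since $\|d\|_{L^\infty(Q)}\lesssim\sqrt b$, the solution $p+d$ is non-degenerate. It is unique by Lemma 3.2.

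If $\Delta p_t\equiv0$, the boundary condition gives $p_t=0$, and the equation then gives $p=0$. Otherwise, choose $\varphi\in C_c^\infty(Q)$ with $\int_Q\varphi\Delta p_t=1$, and write (4.1) as
$$(\alpha d_t+\alpha_td-kdd_t)_t-c^2\Delta d-b\Delta d_t=b\Delta p_t. \tag{4.2}$$
Testing with $\varphi$ yields $b\lesssim\|d\|_{\mathrm E}+\|d\|_{\mathrm E}^2$, which is the lower bound. ∎

**Remark 1.** The higher-order rate in [8, Remark 2] extends to this setting too. From $\|d\|_X\lesssim b$ we obtain
$$\|d\|_{L^\infty(Q)}+\|d_{tt}\|_{L^2(L^2)}+\|d_t\|_{L^\infty(L^3)}+\|d_t\|_{L^2(L^6)}\lesssim\sqrt b.$$
Hence $\|L_bd\|_{L^2(L^2)}\lesssim b$ by (4.1). Testing with $-\Delta d_t/\alpha$ then gives $\|\nabla\partial d\|_{L^\infty(L^2)}\lesssim\sqrt b$.

## 5. The inviscid limit of the Kuznetsov equation for compatible data

Given an inviscid solution $\psi$, we now take
$$\alpha=1-\kappa\psi_t,\qquad\beta=\sigma\nabla\psi \tag{5.1}$$
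in $P$ and $L_b$. The equation for $e=\psi^{(b)}-\psi$ is
$$L_be-B(e,\psi)=b\Delta\psi_t+B(e,e), \tag{5.2}$$
or, in divergence form,
$$\big(\alpha e_t-\beta\cdot\nabla e-\tfrac\kappa2e_t^2-\tfrac\sigma2|\nabla e|^2\big)_t-c^2\Delta e-b\Delta e_t=b\Delta\psi_t. \tag{5.3}$$
Even for data that are compatible at $b=0$, the function $e_{tt}(0)=b\Delta\psi_1/\alpha(0)$ need not vanish on $\partial\Omega$. This is why we need the space $\tilde X$.

**Theorem 5.1.** *Let $T>0$, and let $\psi\in\bigcap_{j=0}^3W^{j,\infty}(0,T;H^{4-j})$ be any non-degenerate solution of the Dirichlet problem for (1.2) with $b=0$. For all sufficiently small $b>0$, equation (1.2) has a unique non-degenerate solution $\psi^{(b)}\in X$ on $[0,T]$ with the same data, and*
$$\|\psi^{(b)}-\psi\|_{\mathrm E}+\|\partial^2(\psi^{(b)}-\psi)\|_{L^\infty(L^2)}\lesssim b.$$
*If $\psi\not\equiv0$, then $\|\psi^{(b)}-\psi\|_{\mathrm E}\gtrsim b$.*

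*Proof.* We work in the space of functions $e$ with zero initial data and $d:=e_t\in\tilde X$. For such $e$ and for source terms $f$, set
$$\|e\|_*=\|d\|_{\tilde X}+\|\Delta e\|_{L^\infty(L^2)},\qquad|f|_*=\|f\|_{C([0,T];L^2)}+\|f_t\|_{\tilde G}.$$

**The linear problem.** The equation $L_be-B(e,\psi)=f$ is equivalent to
$$L_bd+Kd=f_t,\qquad d(0)=0,\quad d_t(0)=f(0)/\alpha(0),$$
where $e=\int_0^td\,ds$ and
$$Kd=-2\kappa\psi_{tt}d_t-2\sigma\nabla\psi_t\cdot\nabla d-\kappa\psi_{ttt}d-\sigma\nabla\psi_{tt}\cdot\nabla e.$$
Since $\partial^2\psi\in L^\infty(Q)$ and $\partial\psi_{tt}\in L^\infty(L^3)$, we have $\|Kd\|\lesssim\|\partial d\|+\|\Delta e\|$. Proposition 3.1, with $M$ depending on $b$, gives a solution.

For a uniform bound we argue as in [8] and read the undifferentiated equation as an ordinary differential equation for $\Delta e$:
$$(c^2+b\partial_t)\Delta e=\alpha d_t-\beta\cdot\nabla d-B(e,\psi)-f.$$
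Its kernel $b^{-1}\exp(-c^2t/b)$ has integral at most $c^{-2}$. Therefore
$$\|\Delta e(t)\|+\|Kd(t)\|\lesssim\|d\|_{\tilde X(t)}+|f|_*.$$
Now apply (3.2) to $L_bd=f_t-Kd$. By (3.1) and Gronwall's inequality, $\|e\|_*\lesssim|f|_*$.

**The quadratic term.** We claim that
$$|B(e,e')|_*\lesssim b^{-3/4}\|e\|_*\|e'\|_*. \tag{5.4}$$
Let both norms equal one, and put $d'=e'_t$. At each time,
$$\|B(e,e')\|\lesssim\|d\|_{L^\infty}\|d'_t\|+\|\nabla e\|_{L^6}\|\nabla d'\|_{L^3}\lesssim b^{-1/2}.$$
Next,
$$\partial_tB(e,e')=\kappa dd'_{tt}+\kappa d_td'_t+\sigma\nabla d\cdot\nabla d'+\sigma h,\qquad h=\nabla e\cdot\nabla d'_t.$$
Lemma 3.1 covers the first three terms. If $\|z\|_V\le1$, then
$$\int_0^T|(h,z)|\,dt\lesssim\|\nabla d'_t\|_{L^2(L^2)}\|z\|_{L^2(L^3)}\lesssim b^{-3/4}.$$
Also, $\|h\|^2\lesssim\|\nabla d'_t\|\|\Delta d'_t\|$, so $\|\rho^{1/4}h\|_{L^2(L^2)}\lesssim b^{-3/4}$. This bounds the other two parts of $\|h\|_{\tilde G}$, because $\rho\le1$ and $\int_0^b\rho^{-1/2}dt\le2$. Thus (5.4) holds.

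**The fixed point.** We have $|b\Delta\psi_t|_*\lesssim b$. The contraction argument of Theorem 4.1 therefore solves (5.2) with $\|e\|_*\lesssim b$. This gives the upper bound, and also $\|e_t\|_{L^\infty(Q)}\lesssim\sqrt b$, hence non-degeneracy. Uniqueness follows from Lemma 3.2. The lower bound follows as in Theorem 4.1, using (5.3) in place of (4.2). ∎

## 6. Analysis of the Kuznetsov equation without compatibility conditions

From now on we assume that
$$\Omega\text{ is smooth},\qquad\psi_0,\psi_1\in C^\infty(\overline\Omega)\cap H^1_0,\qquad\max\kappa\psi_1<1. \tag{6.1}$$

### 6.1. The inviscid solution

The solution is smooth on both sides of a front that leaves the boundary at $t=0$.

**Proposition 6.1.** *There are $T_1>0$ and a non-degenerate solution $\psi\in W^{2,\infty}((0,T_1)\times\Omega)$ of the inviscid problem. It is unique in this class on every interval $[0,T]\subset[0,T_1]$. Moreover, there is $\tau\in C^\infty(\overline\Omega)$, positive in $\Omega$ and with $\tau=0$, $\nabla\tau\ne0$ on $\partial\Omega$, such that the following hold for $u=t-\tau(x)$ and $\Gamma=\{u=0\}$.*

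*(i) We have $\psi=\psi^+$ for $u\le0$ and $\psi=\psi^-$ for $u\ge0$, with $\psi^\pm$ smooth. The Taylor series of $\psi^--\psi^+$ at $\Gamma$ is $\sum_{j\ge2}a_j(x)u^j/j!$, with $a_j=-\partial_t^j\psi^+(0)$ on $\partial\Omega$. In particular, $a_2|_{\partial\Omega}=-g$. If $g\equiv0$, then $a_2\equiv0$.*

*(ii) With the coefficients (5.1), the function $q:=\alpha+\beta\cdot\nabla\tau-c^2|\nabla\tau|^2$ vanishes on $\Gamma$.*

*Proof.* Write $P_\phi$ for the operator $P$ whose coefficients (5.1) are computed from $\phi$. Then
$$\mathcal K_0(\phi+w)=\mathcal K_0(\phi)+P_\phi w-B(w,\phi)-B(w,w). \tag{6.2}$$

**The front.** Extend the data to smooth, compactly supported functions in a larger ball, keeping $\kappa\psi_1<1$. Theorem 2.1 and the symmetry $\psi(t)\mapsto-\psi(-t)$ give a smooth solution $\psi^+$ for small $|t|$. Consider the equation $q=0$ for $\tau$, with $\alpha,\beta$ computed from $\psi^+$ at $(\tau(x),x)$ and with $\tau|_{\partial\Omega}=0$.

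On the boundary, $\nabla\tau=\lambda\nu$ with $\nu$ the inner normal, and the equation becomes $1+\lambda\beta\cdot\nu-c^2\lambda^2=0$. It has a simple positive root. The method of characteristics gives $\tau$ on a collar $\{0\le\tau\le\tau_0\}$, where we use coordinates $(\tau,y)\in[0,\tau_0]\times\partial\Omega$. We extend $\tau$ smoothly, with values above $\tau_0$ outside the collar.

**A formal solution behind the front.** Let $D=\nabla+\nabla\tau\,\partial_t$, the gradient at fixed $u$. Then
$$P=q\partial_t^2+(2c^2\nabla\tau-\beta)\cdot D\partial_t+c^2(\Delta\tau)\partial_t-c^2D\cdot D.$$
Insert $\phi=\psi^+$ and $w=\sum_{j\ge2}a_ju^j/j!$ in (6.2), and set the coefficient of each power of $u$ to zero. The constant term vanishes because $q=O(u)$. The next term gives
$$\gamma\cdot\nabla a_2+ha_2=(\kappa+\sigma|\nabla\tau|^2)a_2^2,\qquad\gamma=(2c^2\nabla\tau-\beta)|_\Gamma,$$
with $h$ smooth. For $j\ge3$, the coefficient of $u^{j-1}$ gives a linear equation $\gamma\cdot\nabla a_j+h_ja_j=f_j$, where $h_j$ and $f_j$ are determined by $a_2,\dots,a_{j-1}$.

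Since $\gamma\cdot\nabla\tau=\alpha+c^2|\nabla\tau|^2>0$, we can solve these equations with the boundary values in (i). Only the equation for $a_2$ may require decreasing $\tau_0$. It gives $a_2\equiv0$ when $g\equiv0$.

By Borel's lemma, some smooth function $w$ has this Taylor series. The boundary trace $\zeta(t,y)$ of $\psi^++w$ vanishes to infinite order at $t=0$. We subtract $\zeta(u,y)$ from $w$, which preserves the series and makes the trace zero. Put $\phi=\psi^++\chi_0(\tau)w$, where $\chi_0$ is a cutoff equal to one near zero. Since $w_t=O(u)$, a sufficiently narrow cutoff gives $\max\kappa\phi_t(0)<1$. For small $t\ge0$, the function $\phi$ vanishes on $\partial\Omega$, and $\mathcal K_0(\phi)$ vanishes to infinite order on $\Gamma$.

**The exact solution.** The function $f=\mathcal K_0(\phi)1_{\{u\le0\}}$ is smooth, and it agrees with $\mathcal K_0(\phi)$ to infinite order at $t=0$. Hence the Dirichlet problem
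$$\mathcal K_0(\psi^-)=f,\qquad(\psi^-,\psi^-_t)(0)=(\phi,\phi_t)(0)$$
satisfies all compatibility conditions. Theorem 2.1 gives a smooth solution on some interval $[0,T_1]$.

In $\{u\le0\}$, the difference $z=\psi^--\phi$ satisfies $P_\phi z=B(z,\psi^-)$. With the coefficients of $P_\phi$, this gives
$$\tfrac12\partial_t\big(\alpha z_t^2+c^2|\nabla z|^2\big)-\operatorname{div}\big(\tfrac12\beta z_t^2+c^2z_t\nabla z\big)=O(|\partial z|^2). \tag{6.3}$$
Integrate over $\{0<t<\min(s,\tau(x))\}$. On $\Gamma$ we have $\partial\phi=\partial\psi^+$, so $q=0$. The outward flux through $\Gamma$ is therefore $\frac{c^2}2|Dz|^2\ge0$, and Gronwall's inequality gives $z=0$ for $u\le0$.

Thus $\psi^--\psi^+$ has the stated series, and gluing $\psi^\pm$ along $\Gamma$ gives the required solution. Uniqueness follows by integrating (6.3) over $\Omega$ for the difference of two $W^{2,\infty}$ solutions. ∎

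We call a function *piecewise smooth* if on each side of $\Gamma$ it is the restriction of a function in $C^\infty(\overline Q)$. Extending $a_2$ smoothly to $\overline\Omega$, we have
$$\psi-\tfrac12a_2\max\{u,0\}^2\quad\text{is of class }C^2\text{ and piecewise smooth}. \tag{6.4}$$

### 6.2. Energy analysis of the linearized Kuznetsov equation

The estimate of Section 5 differentiates across $\Gamma$, so it is no longer available. We use only derivatives tangent to $\Gamma$.

Fix a small $\tau_1\le\min\{\tau_0/4,T_1,1\}$, to be specified in Lemma 6.1, and let $T,b\le\tau_1/2$. Until $T$ is fixed in Section 7, constants are independent of $T$ as well. Write $\langle t\rangle=t+b$, and let $N=\partial_\tau$ in the collar.

Choose a smooth cutoff $\chi(\tau)$ equal to one for $\tau\le3\tau_1$ and zero for $\tau\ge4\tau_1$. Choose $\chi_1(\tau)$ equal to zero for $\tau\le\tau_1$ and one for $\tau\ge2\tau_1$. Let $\{Y_j\}$ consist of the fields $\chi_1\partial_{x_i}$ and the fields $\chi Y$, where $Y$ runs through a finite spanning family of vector fields on $\partial\Omega$, acting in the variable $y$. Finally, put
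$$S=t\partial_t+\chi\tau N.$$
We write $Z$ for any of $S,Y_j$, and $Z^I$ for a word of length $|I|$ in these letters. Each $Z$ is tangent to the lateral boundary and to $\{t=0\}$. Near $\Gamma$ we have $Y_ju=0$ and $Su=u$.

Let $\mathcal R$ be the class of second-order operators $R$ without zeroth-order term whose coefficients are continuous and piecewise smooth, and whose principal symbol $r$ satisfies $r(du,du)=0$ on $\Gamma$. Here $r$ is viewed as a symmetric bilinear form. Proposition 6.1 shows that $P\in\mathcal R$. For $\tau\le3\tau_1$ we can write
$$Rw=r_{00}w_{tt}+r_{01}Nw_t+r_{11}N^2w+O\Big(|\partial w|+\sum_j|\partial Y_jw|\Big), \tag{6.5}$$
with $r_{00}=r(dt,dt)$, $r_{01}=2r(dt,d\tau)$, and $r_{11}=r(d\tau,d\tau)$. Let $\mathcal R_0\subset\mathcal R$ be the subclass in which these three coefficients vanish on the edge $\{t=\tau=0\}$.

The principal symbol of $[Z,R]$, evaluated on $(d\phi_1,d\phi_2)$, is
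$$Z\big(r(d\phi_1,d\phi_2)\big)-r(dZ\phi_1,d\phi_2)-r(d\phi_1,dZ\phi_2).$$
Since $Z$ is tangent to $\Gamma$, it preserves continuity of piecewise smooth functions. Also, $S$ vanishes on the edge, and $St=t$, $S\tau=\tau$ near it. Consequently,
$$[Z,R]\in\mathcal R,\qquad[S,R]+2R\in\mathcal R_0\qquad\text{for }R\in\mathcal R. \tag{6.6}$$

Set $[w]_t=\|w\|_{X(t)}+\|Pw\|_{F(t)}$.

**Lemma 6.1.** *Let $R\in\mathcal R$, and suppose that $w$ and all $Zw$ belong to $X$. Then*
$$\|Rw\|_{G(t)}\lesssim[w]_t+\int_0^t\Big(\sum_j\|\partial Y_jw\|+\frac{\|\partial Sw\|+\|\partial w\|}{\langle s\rangle}\Big)ds.$$
*If $R\in\mathcal R_0$, the denominator $\langle s\rangle$ may be omitted.*

*Proof.* We construct a function $a$, locally Lipschitz for $t>0$, such that $|a|\lesssim1$, $|\nabla a|\lesssim b^{-1/2}+\tau^{-1}$, and
$$|Rw-aPw|\lesssim\sqrt b\,|\partial^2w|+\sum_j|\partial Y_jw|+t^{-1}\big(|\partial Sw|+|\partial w|\big), \tag{6.7}$$
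with no factor $t^{-1}$ when $R\in\mathcal R_0$. For $\tau\ge2\tau_1$, the $Y_j$ include all spatial derivatives, and $a=r(dt,dt)/\alpha$ works. By a partition of unity, it remains to treat $\tau\le3\tau_1$.

The function $r_{00}-r_{01}+r_{11}=r(du,du)$ equals $ur_3$, with $r_3$ piecewise smooth. With $r_1=r_{00}$ and $r_2=r_{01}-r_{00}$, the quadratic form in (6.5) is
$$(\xi_0+\xi_1)(r_1\xi_0+r_2\xi_1)+ur_3\xi_1^2.$$
Let $\tilde r(\xi_0,\xi_1)$ be this form with $r_3$ replaced by $\tilde r_3=r_3\min\{1,|u|/\sqrt b\}$. The replacement changes the coefficients by $O(\sqrt b)$, and $\tilde r_3$ is Lipschitz with constant $O(b^{-1/2})$.

Let $\pi_1,\pi_2,\tilde\pi_3,\tilde\pi$ be the same objects for $P$. On the edge, $\pi_1=1$ and $-\pi_2=\alpha+\beta\cdot\nabla\tau=c^2|\nabla\tau|^2>0$. We choose $\tau_1$, independently of $R$ and $b$, so small that $\pi_1\tau-\pi_2t-\tilde\pi_3t^2\gtrsim t+\tau$. Then
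$$a=\frac{r_1\tau-r_2t-\tilde r_3t^2}{\pi_1\tau-\pi_2t-\tilde\pi_3t^2}$$
satisfies the required bounds.

Since $\tilde r(\tau,-t)=-u(r_1\tau-r_2t-\tilde r_3t^2)$, and likewise for $\tilde\pi$, the form $\tilde r-a\tilde\pi$ vanishes at $(\tau,-t)$. It therefore factors as
$$\tilde r-a\tilde\pi=(t\xi_0+\tau\xi_1)(\ell_0\xi_0+\ell_1\xi_1),\qquad|\ell|\lesssim(t+\tau)^{-1}.$$
If $R\in\mathcal R_0$, then $a$ and the coefficients of $\tilde r$ are $O(t+\tau)$, so $|\ell|\lesssim1$. The operator with this symbol sends $w$ to $(\ell_0\partial_t+\ell_1N)(Sw-w)$. This proves (6.7).

Hardy's inequality $\|z/\tau\|\lesssim\|\nabla z\|$ on $H^1_0$ gives $\|az\|_{V(t)}\lesssim\|z\|_{V(t)}$. By duality,
$$\|1_{\{s>b\}}aPw\|_{F(t)}\lesssim\|Pw\|_{F(t)}.$$
For times $s>b$, we estimate $Rw-aPw$ in $L^1(L^2)$ by (6.7). The contribution of times $s\le b$, and the remaining parts of the $G(t)$ norm, are bounded by $\sqrt b\,\|Rw\|_{L^2_t(L^2)}\lesssim\|w\|_{X(t)}$. ∎

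Let $\mathcal X$ be the space of all $v$ with $Z^Iv\in X_0$ for $|I|\le3$. Let $\mathcal G$ be the space of all $f$ with $Z^If\in L^2(Q)$ for $|I|\le3$. Their norms are
$$\|v\|_{\mathcal X}=\sum_{|I|\le3}\sup_{t\le T}\frac{\|Z^Iv\|_{X(t)}}{\langle t\rangle^{3/4}},\qquad\|f\|_{\mathcal G}=\sum_{|I|\le3}\sup_{t\le T}\frac{\|Z^If\|_{G(t)}}{\langle t\rangle^{3/4}}.$$
The time weight compensates for the singular factor in Lemma 6.1.

**Proposition 6.2.** *Let $T$ be sufficiently small, independently of $b$. For $f\in\mathcal G$, the solution $v\in X_0$ of $L_bv=f$ belongs to $\mathcal X$, and $\|v\|_{\mathcal X}\lesssim\|f\|_{\mathcal G}$.*

*Proof.* **Commutation.** Leibniz' rule gives
$$L_bZ^Iv=Z^If-\sum_{I',J}(R_{I'}-bA_{I'}\partial_t)Z^Jv. \tag{6.8}$$
The sum runs over the splittings of $I$ into complementary subwords $I'\ne\emptyset$ and $J$. The operator $R_{I'}\in\mathcal R$ is the iterated commutator of the letters of $I'$ with $P$. The operator $A_{I'}$ is a second-order spatial operator with smooth coefficients, because $[Y_j,\partial_t]=0$ and $[S,\partial_t]=-\partial_t$.

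**Regularity for fixed $b$.** We use difference quotients along flows, as in the parameter method of [2]. For $h\ge0$, the flow $\Lambda_h$ of $-Z$ maps $Q$ into itself. It acts by a dilation of time and a diffeomorphism of $\overline\Omega$, so $v\circ\Lambda_h\in X_0$. Since the coefficients of $L_b$ are Lipschitz and $Zf\in L^2(Q)$,
$$\|L_b(v\circ\Lambda_h-v)\|_{L^2(Q)}=O(h).$$
By Proposition 3.1, the difference quotients are bounded in $X_0$, so $Zv\in X_0$. Applying this argument inductively to (6.8) gives $v\in\mathcal X$.

**The uniform bound.** Let $A$ be $\Delta$ or one of the $A_{I'}$. One integration by parts gives $\|bAw_t\|_{F(t)}\lesssim\sqrt b\,\|\nabla w_t\|_{L^2_t(L^2)}$. By (3.1), it follows that
$$\|bAw_t\|_{G(t)}\lesssim\|w\|_{X(t)}. \tag{6.9}$$
Together with Proposition 3.1, this shows $[w]_t\lesssim\|L_bw\|_{G(t)}$ for $w\in X_0$.

Put $x_I=\sup_{t\le T}\langle t\rangle^{-3/4}[Z^Iv]_t$. Write $J\prec I$ if $J$ is shorter than $I$, or has the same length and fewer letters of type $Y$. We estimate the terms of (6.8). The viscous terms are covered by (6.9).

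If $I'$ consists only of the letter $S$, then (6.6) gives $R_{I'}-(-2)^{|I'|}P\in\mathcal R_0$. We use $\|PZ^Jv\|_{G(t)}\lesssim[Z^Jv]_t$ and Lemma 6.1 without the denominator.

If $I'$ contains a letter $Y_j$, then both words $Z^J$ and $SZ^J$ precede $Z^I$. We use Lemma 6.1 together with
$$\int_0^t\langle s\rangle^{-1}\langle s\rangle^{3/4}ds\le\tfrac43\langle t\rangle^{3/4}.$$
Combining the two cases gives
$$x_I\lesssim\|f\|_{\mathcal G}+\sum_{J\prec I}x_J+T\sum_{|J|\le3}x_J.$$
Induction along $\prec$ removes the first sum. For small $T$, the second is absorbed after summing over $I$. ∎

**Lemma 6.2.** *For $v,w\in\mathcal X$,*
$$\|\partial v\|_{L^\infty(Q)}\lesssim b^{-1/2}\|v\|_{\mathcal X},\qquad\|B(v,w)\|_{\mathcal G}\lesssim(T+b)\,b^{-3/4}\|v\|_{\mathcal X}\|w\|_{\mathcal X}.$$

*Proof.* At a fixed time, set
$$\|h\|_{(3)}=\sum_{|I|\le3}\|Z^Ih\|,\qquad m(h)=\|h\|_{(3)}^{1/2}\big(\|h\|_{(3)}+\|\nabla h\|_{(3)}\big)^{1/2}.$$
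Cover $\overline\Omega$ by finitely many coordinate boxes $(x_1,x')$ in which the derivatives $\partial_{x'}$ are smooth combinations of the $Y_j$. In the collar we take $x_1=\tau$. In each box,
$$\|h\|_{L^\infty_{x_1}(L^2_{x'})}^2\lesssim\|h\|\|h\|_{H^1}, \tag{6.10}$$
and $H^2_{x'}\hookrightarrow L^\infty_{x'}$ because $n-1\le2$.

In a product $(Z^Jh)(Z^{J'}h')$ with $|J|+|J'|\le3$, one of the two words has length at most one. Apply the embedding in $x'$ to that factor, and (6.10) to the first factor. This gives
$$\|h\|_{L^\infty}\lesssim m(h),\qquad\|hh'\|_{(3)}\lesssim m(h)\|h'\|_{(3)}.$$

Now let $\|v\|_{\mathcal X}=\|w\|_{\mathcal X}=1$. The definition of the $X(t)$ norm yields
$$b^{1/4}\|m(\partial v)\|_{L^4(0,t)}+b^{1/2}\|m(\partial v)\|_{L^\infty(0,t)}+b^{1/2}\big\|\|\partial^2w\|_{(3)}\big\|_{L^2(0,t)}\lesssim\langle t\rangle^{3/4}.$$
The first claim follows. By (3.1) and Hölder's inequality in time,
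$$\|Z^IB(v,w)\|_{G(t)}\lesssim\big(t^{1/4}b^{-3/4}+b^{-1/2}\big)\langle t\rangle^{3/2}\lesssim b^{-3/4}\langle t\rangle^{7/4},$$
which is the second claim. ∎

## 7. The inviscid limit for general smooth data

**Theorem 7.1.** *Assume (6.1), with $(\psi_0,\psi_1)\ne(0,0)$. Let $\psi$ be the solution from Proposition 6.1, and let $g$ be given by (2.1). For every sufficiently small $T>0$ there is $b_0>0$ such that, for $0<b\le b_0$, equation (1.2) has a unique non-degenerate solution $\psi^{(b)}\in X$ on $[0,T]$, and*
$$\|\psi^{(b)}-\psi\|_{\mathrm E}\asymp\mu,\qquad\mu=\begin{cases}b&\text{if }g\equiv0,\\ b^{3/4}&\text{if }g\not\equiv0.\end{cases}$$

*Proof.* **An approximate solution.** We first remove the jump in $\partial^2\psi$. Fix $\eta\in C_c^\infty(-1,1)$ equal to one near zero, and define
$$\begin{gathered}\Phi(\xi)=\tfrac12\eta(\xi)\min\{\xi,0\}^2,\qquad\Theta(s,r)=\Phi(s-r)-\eta(s)\big(\Phi(-r)+s\Phi'(-r)\big),\\ \theta=b^2a_2(x)\,\Theta(t/b,\tau/b),\qquad\psi^{\mathrm a}=\psi+\theta.\end{gathered}$$
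The function $\theta$ has zero initial and boundary data, and it is supported in $\{|u|\le b\}$. If $g\equiv0$, then $\theta=0$. By (6.4), $\psi^{\mathrm a}$ is of class $C^2$ and piecewise smooth, so $\psi^{\mathrm a}\in X$.

On the support of $\theta$, the fields $Y_j$ annihilate functions of $(t/b,\tau/b)$, and $S$ acts on them as $s\partial_s+r\partial_r$. On the quadrant $s,r\ge0$, the profile $\Theta$ is a compactly supported function of $s-r$ plus a smooth function of compact support. Hence, off $\Gamma$,
$$|Z^I\partial^j\theta|\lesssim b^{2-j}1_{\{|u|\le b\}}\qquad(|I|\le3,\ j\le3). \tag{7.1}$$
By (6.2), the residual $f^{\mathrm a}=-\mathcal K_b(\psi^{\mathrm a})$ equals
$$f^{\mathrm a}=b\Delta\psi^{\mathrm a}_t-P\theta+B(\theta,\psi^{\mathrm a}).$$
It therefore satisfies $|Z^If^{\mathrm a}|\lesssim b+1_{\{|u|\le b\}}$, and the second term is absent if $g\equiv0$.

For $\|z\|_{V(t)}\le1$, estimate (6.10) gives
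$$\int_0^t\!\!\int_{|u|\le b}|z|\,dx\,ds\lesssim b\int_0^t\|z\|^{1/2}\|\nabla z\|^{1/2}ds\lesssim(bt)^{3/4}.$$
Also $\sqrt b\,\|1_{\{|u|\le b\}}\|_{L^2_t(L^2)}\lesssim b\sqrt t$. Thus
$$\|1_{\{|u|\le b\}}\|_{G(t)}\lesssim b^{3/4}\langle t\rangle^{3/4}, \tag{7.2}$$
and consequently $\|f^{\mathrm a}\|_{\mathcal G}\lesssim\mu$.

**Existence and the upper bound.** The function $\psi^{\mathrm a}+v$ solves (1.2) if and only if
$$L_bv=f^{\mathrm a}+B(\theta,v)+B(v,\psi^{\mathrm a})+B(v,v). \tag{7.3}$$
By (7.1), we have $|Z^I\partial\theta|\lesssim b$ and $|Z^I\partial^2\psi^{\mathrm a}|\lesssim1$. So (3.1) gives
$$\|B(\theta,v)+B(v,\psi^{\mathrm a})\|_{\mathcal G}\lesssim\sqrt{T+b}\,\|v\|_{\mathcal X}.$$
By Proposition 6.2, equation (7.3) is a fixed-point equation $v=\mathcal Tv$ in $\mathcal X$, with $\|\mathcal T0\|_{\mathcal X}\le C\mu$. By Lemma 6.2, the Lipschitz constant of $\mathcal T$ on the ball of radius $2C\mu$ is at most
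$$C'\big(\sqrt{T+b}+(T+b)\,b^{-3/4}\mu\big).$$
Since $\mu\le b^{3/4}$, this is at most $1/2$ when $T$ and $b$ are small. We fix such a $T$ and obtain a solution with $\|v\|_{\mathcal X}\lesssim\mu$.

Lemma 6.2 and (7.1) give $\|\partial(\theta+v)\|_{L^\infty(Q)}\lesssim b^{1/4}$. Hence $\psi^{(b)}=\psi^{\mathrm a}+v$ is non-degenerate for small $b$, and it is unique by Lemma 3.2. Since $\|\theta\|_{\mathrm E}\lesssim b^{3/2}$, the error $e=\theta+v$ satisfies $\|e\|_{\mathrm E}\lesssim\mu$.

**The lower bound.** If $g\equiv0$, we test (5.3) with a fixed function, as in Theorem 5.1. Let $g\not\equiv0$. Then $a_2\not\equiv0$ near $\partial\Omega$, so there is $\zeta\in C_c^\infty(\{0<\tau<T\})$ with $\int_\Omega a_2|\nabla\tau|^2\zeta\,dx=1$.

We test (5.3) with $\varphi=\zeta(x)\eta(u/\sqrt b)$, which belongs to $C_c^\infty(Q)$ for small $b$. Since $Du=0$,
$$\big\||\varphi|+|D\varphi|+|u\varphi_t|+b|\Delta\varphi|\big\|_{L^2(Q)}\lesssim b^{1/4},\qquad\|\varphi_t\|_{L^\infty(Q)}\lesssim b^{-1/2}. \tag{7.4}$$
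By (6.4), the distribution $\Delta\psi_t$ equals $a_2|\nabla\tau|^2\delta(u)$ plus a bounded function. The right side of (5.3) therefore contributes $b(1+O(\sqrt b))$.

Put $W=\beta-c^2\nabla\tau$, which is Lipschitz. Substituting $\nabla=D-\nabla\tau\,\partial_t$, we write the contribution of the linear inviscid terms as
$$\int_Q\big(-(\alpha e_t-\beta\cdot\nabla e)\varphi_t+c^2\nabla e\cdot\nabla\varphi\big)=\int_Q\big(-qe_t\varphi_t+\varphi_tW\cdot De+c^2\nabla e\cdot D\varphi\big).$$
The components of $D$ commute with $\partial_t$ and are divergence-free in $(t,x)$. Two integrations by parts give
$$\int_Q\varphi_tW\cdot De=\int_Q\big(e_tW\cdot D\varphi+\varphi e_t\,D\cdot W-\varphi W_t\cdot De\big).$$
Since $|q|\lesssim|u|$, estimate (7.4) bounds all these terms by $Cb^{1/4}\|e\|_{\mathrm E}$. The viscous term $b\int_Qe_t\Delta\varphi$ has the same bound. The quadratic terms are at most $Cb^{-1/2}\|e\|_{\mathrm E}^2$.

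With $\lambda=b^{-3/4}\|e\|_{\mathrm E}$, we conclude that $1\lesssim\lambda+\lambda^2$. Hence $\lambda\gtrsim1$. ∎

**Remark 2.** Let $\sigma\ne0$, let $w_1$ be the first Dirichlet eigenfunction, and take $\psi_0=\psi_1=\varepsilon w_1$. For small $\varepsilon\neq0$, these data satisfy the hypotheses of [8, Theorems 6.1 and 7.1]. However, $g=\sigma\varepsilon^2|\nabla w_1|^2\ne0$ by Hopf's lemma. The inviscid solution therefore has a jump in $\psi_{tt}$, and the rate is $b^{3/4}$ on every sufficiently short time interval.

The discrepancy arises in the proof of [8, Proposition 6.1]. There the equation is used to infer that the gradient term vanishes on $\partial\Omega$, but the Galerkin approximations satisfy only the projected equation. The Westervelt results of [8] are not affected by this point.

**Corollary 7.1.** *Let $\Omega$ be smooth, and let $p_0,p_1\in C^\infty(\overline\Omega)\cap H^1_0$ satisfy $\max kp_0<1$ and $\Delta p_0|_{\partial\Omega}\not\equiv0$. For sufficiently small $T>0$, the inviscid Westervelt problem has a non-degenerate solution $p\in W^{2,\infty}(Q)$. For small $b$, the viscous problem has a unique non-degenerate solution $p^{(b)}\in X$, and $\|p^{(b)}-p\|_{\mathrm E}\asymp b^{3/4}$.*

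*Proof.* Apply Proposition 6.1 to the data (2.3). Then $g=0$, so $a_2\equiv0$, while $a_3=-c^2\Delta p_0$ on $\partial\Omega$. Hence $p=\psi_t$ satisfies (6.4) with $a_3$ in place of $a_2$.

Define $\theta$ using $a_3$, and put $p^{\mathrm a}=p+\theta$. These functions lie in $X$ and are uniformly bounded in $W^{2,\infty}(Q)$. Their residual in (1.1) is $O(b+1_{\{|u|\le b\}})$, so its $G$ norm is $O(b^{3/4}(T+b)^{3/4})$ by (7.2).

Repeat the contraction argument of Theorem 4.1, linearizing about $p^{\mathrm a}$ and using a ball of radius $Cb^{3/4}(T+b)^{3/4}$. The Lipschitz constant is now $O((T+b)^{3/4})$. This gives existence, non-degeneracy, and the upper bound for small $T$ and $b$. Uniqueness follows from Lemma 3.2.

For the lower bound, test (4.2) with the function $\varphi$ above, normalized using $a_3$. The only new linear term is $(\alpha_td)_t$, which is $O(\|d\|_{\mathrm E})$ in $L^2(Q)$. The quadratic term satisfies $\|dd_t\|_{L^1(Q)}\lesssim\|d\|_{\mathrm E}^2$. We again obtain $b\lesssim b^{1/4}\|d\|_{\mathrm E}+b^{-1/2}\|d\|_{\mathrm E}^2$. ∎

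## Conclusion

For compatible data, the inviscid limit of both models holds at the optimal rate $b$, without smallness and up to any time before the regular inviscid solution breaks down. For general smooth data, the boundary value of the initial acceleration decides between the exact rates $b$ and $b^{3/4}$. We have proved this dichotomy only for smooth data and locally in time. It remains open whether it extends to all data in $H^4\times H^3$ that vanish on the boundary, and whether it persists after the front returns to the boundary.
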